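\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{Left-Orderable Picard Modular Groups via Cross-Ratios of Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem*{MainThm}{Theorem 3}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}^4}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dt}{\widetilde{\Delta}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the principal congruence subgroup of level $3$ in $U(4,1;\Z[\omega])$, $\omega=e^{2\pi i/3}$, is left-orderable. More precisely, it is residually (poly-$\Z$ and virtually nilpotent). It follows that, for $n=2,3,4$, every non-uniform arithmetic lattice in $PU(n,1)$ attached to $\mathbb{Q}(\sqrt{-3})$ has a finite index subgroup acting faithfully on the circle by $C^1$ diffeomorphisms. Regularity $C^2$ is impossible. These appear to be the first non-uniform lattices in $PU(n,1)$, $n\geq 2$, known to be virtually left-orderable.
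\end{abstract}

\section{Introduction}

A group is {\em left-orderable} if it has a total order invariant under left multiplication. For a countable group this is equivalent to having a faithful action on the line by orientation-preserving homeomorphisms. Deciding which lattices in simple Lie groups have this property, up to finite index, is a basic problem in the one-dimensional case of the Zimmer program.

In real rank at least two there are none, by work of Witte \cite{W} and Deroin and Hurtado \cite{DH}. In $SO(n,1)$ there are many. For instance, the arithmetic lattices defined by quadratic forms virtually satisfy Agol's RFRS condition \cite{A}. A finitely generated group is RFRS exactly when it is residually (poly-$\Z$ and virtually abelian) \cite[Theorem 6.3]{OS}, and such a group is left-orderable.

Much less is known for $PU(n,1)$, $n\geq2$. Agol and Stover \cite{AS} found a cocompact lattice in $PU(2,1)$ that is RFRS. They also point out that their method cannot apply to any non-uniform lattice. The cusp groups of such a lattice contain Heisenberg groups, and a Heisenberg group is not virtually RFRS. This leaves the question whether a non-uniform complex hyperbolic lattice can be left-orderable at all. We show that it can.

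\subsection{The idea of the proof}

Let $\Gamma=U(4,1;\Z[\omega])$, and let $\Gamma(3)$ and $\Gamma(9)$ be its principal congruence subgroups of levels $3$ and $9$. Suppose that the finite quotient $\Gamma(3)\to\Gamma(3)/\Gamma(9)$ factors through a torsion-free nilpotent group. Conjugating this one factorization by elements of the commensurator then produces enough orderable quotients to separate all elements of $\Gamma(3)$. The cusps rule out an abelian group here, so we look for a group of class two.

It comes from cubic surfaces. By the theorem of Allcock, Carlson, and Toledo, a congruence subgroup of $\Gamma$ uniformizes the moduli space of six points in $\PP^2$. Projecting four of the points from a fifth gives four points on $\PP^1$, and hence a cross-ratio. There are $45$ such maps to $\PP^1$, permuted by $W(E_6)$. Each induces a homomorphism to the Euclidean triangle group $(3,3,3)$.

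That triangle group has a central extension which is virtually a Heisenberg group. Suitable weighted sums of the $45$ extensions split over our lattice, and this gives nilpotent quotients of $\Gamma(3)$. To compare them with $\Gamma(3)/\Gamma(9)$ we evaluate both on triple commutators of complex reflections. The comparison becomes an identity in a five-dimensional quadratic space over $\F$, which we check by hand.

The outcome is the following.

\begin{MainThm}
The group $\Gamma(3)$ has a descending chain of normal subgroups $N_k$ with trivial intersection, such that each $\Gamma(3)/N_k$ is poly-$\Z$ and virtually nilpotent of class at most two. In particular $\Gamma(3)$ is locally indicable and left-orderable.
\end{MainThm}

Corollaries \ref{Cor:C1} and \ref{Cor:all} give the $C^1$ actions, and extend the result to the other lattices over $\mathbb{Q}(\sqrt{-3})$ in dimensions $2$, $3$, and $4$.

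\subsection{Plan of the paper and earlier work}

Section \ref{Background} sets up the congruence filtration and states the two facts about cubic surfaces that we use. Section \ref{Main} proves the theorem and its corollaries. Section \ref{Remarks} discusses sharpness and the cases left open.

Building a tower from the conjugates of a single congruence quotient is the idea of Agol and Stover \cite{AS}, who use abelian quotients. The class of residually (poly-$\Z$ and virtually nilpotent) groups has been studied by Fisher and Klinge \cite{FK}. Maps from ball quotients to triangle orbifolds obtained by forgetting points are familiar in Deligne-Mostow theory; see Deraux \cite{De}. Stover and Toledo \cite{ST} used two-step nilpotent quotients arising from cup products to prove residual finiteness of central extensions of complex hyperbolic lattices. The new step here is Proposition \ref{Prop:key}, which shows that explicit nilpotent quotients dominate a congruence quotient at a fixed level.

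\section{The Lattice of Cubic Surfaces}\label{Background}

Let $\E=\Z[\omega]$ and $\theta=\omega-\bar\omega=\sqrt{-3}$. Let $L=\E^5$ with the Hermitian form
$$\langle x,y\rangle=-x_0\bar y_0+x_1\bar y_1+\cdots+x_4\bar y_4,$$
so that $\Gamma$ is the isometry group of $L$. For $j\geq1$ put
$$\Gamma_j=\{g\in\Gamma : g\equiv 1 \bmod \theta^j,\ \det g=1\}.$$
The only unit of $\E$ congruent to $1$ modulo $3$ is $1$, so $\Gamma_2=\Gamma(3)$ and $\Gamma_4=\Gamma(9)$. The full congruence subgroup of level $\theta$ is $\Gamma_1\times\langle\omega\rangle$, and we identify its image in $PU(4,1)$ with $\Gamma_1$.

The space $V=L/\theta L\cong\F^5$ inherits a symmetric bilinear form $(\ ,\ )$ of determinant $-1$. Define
$$\sigma_j:\Gamma_j\to \mathrm{End}(V),\qquad \sigma_j(1+\theta^jX)=X \bmod\theta.$$
This is a homomorphism with kernel $\Gamma_{j+1}$. Its values have trace zero. Since $\bar\theta=-\theta$, they are self-adjoint for odd $j$ and skew-adjoint for even $j$. Write $[g,h]=ghg^{-1}h^{-1}$, and let $\bar g$ be the entrywise conjugate of $g$. Expanding gives $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$ and
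\begin{equation}\label{Eq:sigma}
\sigma_{i+j}([g,h])=[\sigma_i(g),\sigma_j(h)],\qquad \sigma_j(\bar g)=(-1)^j\sigma_j(g).
\end{equation}
We write $\gamma_jG$ for the lower central series of a group $G$, with $\gamma_1G=G$.

A nonzero vector $a\in V$ is {\em short}, {\em long}, or {\em isotropic} according as $(a,a)=1$, $-1$, or $0$. A {\em point} is a pair $\pm a$. For short $a$, let $P_a$ be the projection $x\mapsto(x,a)a$.

\begin{Lem}\label{Lem:finite}
\begin{enumerate}
\item There are $36$ short points and $45$ long points. If $w$ is long, the short points in $w^\perp$ form three orthonormal bases of $w^\perp$, which we call frames. Two of these twelve points are orthogonal exactly when they are distinct members of one frame.
\item The $P_a$ span the self-adjoint endomorphisms of $V$. If $X$ is self-adjoint of trace zero and $(Xz,z)=0$ for every isotropic $z$, then $X=0$.
\item If $u$ is isotropic, then $u^\perp$ has a basis $u,e_1,e_2,e_3$ with the $e_i$ orthonormal. The short vectors of $u^\perp$ are the $\pm e_i+ku$, with $k\in\F$. The long ones are the $\pm e_i\pm e_j+ku$, $i\neq j$. The isotropic ones are $\pm u$ and the $\pm e_1\pm e_2\pm e_3+ku$. Any short vector of $u^\perp$ may be taken as $e_1$.
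\item If $a$ is short and $z$ is isotropic, then $15$ long points are orthogonal to $a$, and exactly $6$ of them are orthogonal to $z$.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose an orthogonal basis $v_1,\dots,v_5$ of long vectors. The norm of a vector is then minus the number of its nonzero coordinates, which gives the counts in (1). By Witt's theorem we may take $w=v_5$. The short points in $w^\perp$ are the $v_i\pm v_j$ with $i<j\leq4$, and the frames correspond to the three partitions of $\{1,2,3,4\}$ into pairs.

The endomorphisms $P_{v_i+v_j}\pm P_{v_i-v_j}$ already span the symmetric matrices. If $(Xz,z)$ vanishes on all $\pm v_i\pm v_j\pm v_k$, then $X$ is diagonal and any three of its diagonal entries sum to zero. So $X$ is scalar, and it is zero if its trace is zero. This proves (2).

The orthogonal complement of a hyperbolic plane containing $u$ has determinant $1$, and so has an orthonormal basis. The rest of (3) follows by computing norms.

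In (4), the first count is $45\cdot12/36=15$. Apply (3) with $u=z$. If $(a,z)\neq0$, then for each of the six points $e_i\pm e_j$ exactly one $k$ makes $e_i\pm e_j+kz$ orthogonal to $a$. If $(a,z)=0$, take $e_1=a$. The points in question are then the six $e_2\pm e_3+kz$.
\end{proof}

A {\em short root} is a vector $r\in L$ of norm $1$. The reductions of the short roots are exactly the short vectors of $V$ \cite[Section 3]{AF}. Each short root gives an element of order three in $\Gamma_1$, the {\em triflection}
$$t_r(x)=\omega\bigl(x+(\omega-1)\langle x,r\rangle r\bigr).$$
The scalar $\omega$ is there to make the determinant $1$. Since $(\omega-1)/\theta\equiv-1 \bmod\theta$, if $r$ reduces to $a$ then
\begin{equation}\label{Eq:tri}
\sigma_1(t_r)=-(1+P_a).
\end{equation}

Let $\B$ be the ball of negative lines in $L\otimes_\E\mathbb{C}$. Let $\mathcal{H}\subset\B$ be the union of the mirrors $r^\perp$ of the short roots, a locally finite arrangement.

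\begin{Thm}[{\cite[Sections 2 and 3]{ACT}}]\label{Thm:ACT}
The group $\Gamma_1$ acts freely on $\B\setminus\mathcal{H}$, and the quotient $Y$ is the moduli space of marked smooth cubic surfaces. Equivalently, $Y$ is the space of ordered six-tuples of points of $\PP^2$, no three on a line and not all on a conic, modulo projective transformations.
\end{Thm}

For a short point $a$, let $D_a\subset\Gamma_1\backslash\B$ be the image of the mirrors whose roots reduce to $\pm a$. These $36$ divisors make up the complement of $Y$. A {\em meridian} of $D_a$ is a based loop in $Y$ that goes once positively around a general point of $D_a$.

The surjection $\pi_1(Y)\to\Gamma_1$ sends each meridian of $D_a$ to some $t_r$ with $r$ reducing to $\pm a$, and every such $t_r$ arises in this way. The kernel is $\pi_1(\B\setminus\mathcal{H})$. Since $\B$ is simply connected, this kernel is normally generated by the cubes of the meridians.

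\begin{Thm}[{Cayley's cross-ratios; \cite{N}, \cite[Section 7]{AF}}]\label{Thm:cross}
For each long point $w$ there is a meromorphic function $f_w$ on $\Gamma_1\backslash\B$, and a numbering $0,1,2$ of the three frames in $w^\perp$, with the following property. The divisors of zeros of $f_w$, $f_w-1$, and $1/f_w$ are the sums $\sum D_a$, with all multiplicities one, over the frames $0$, $1$, and $2$ respectively. In particular $f_w$ maps $Y$ to $\PP^1\setminus\{0,1,\infty\}$.
\end{Thm}

\begin{remark}
In terms of the six points $p_i$ and their $3\times3$ minors, one of these functions is
$$f=\frac{[125][345]}{[135][245]},\qquad 1-f=\frac{[145][235]}{[135][245]}.$$
It vanishes simply on the four boundary divisors where $p_1,p_2,p_5$ are collinear, $p_3,p_4,p_5$ are collinear, $p_1=p_2$, or $p_3=p_4$. These correspond to four orthogonal roots of $E_6$, and the three frames together form a subsystem of type $D_4$. The other $f_w$ are translates of $f$ under $W(E_6)$.
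\end{remark}

For a short point $a\perp w$, let $\lambda_w(a)\in\F$ be the number of the frame containing $a$. Write
$$\pi_1(\PP^1\setminus\{0,1,\infty\})=\langle y_0,y_1,y_2\mid y_0y_1y_2=1\rangle,$$
where $y_0,y_1,y_2$ are positive loops around $0,1,\infty$. By Theorem \ref{Thm:cross}, $(f_w)_*$ sends a meridian of $D_a$ to a conjugate of $y_{\lambda_w(a)}$ if $a\perp w$, and to $1$ otherwise. This is the only property of $f_w$ that we use.

\section{Heisenberg Quotients and the Orderability of $\Gamma(3)$}\label{Main}

Let $\Delta=\langle x_0,x_1,x_2\mid x_j^3=x_0x_1x_2=1\rangle$, with indices in $\F$. This is the group generated by the rotations through $2\pi/3$ about the vertices of an equilateral triangle. The kernel of the homomorphism $\Delta\to\F$, $x_j\mapsto1$, is its translation subgroup $\Z^2$. We use the central extension
$$\Dt=\langle x_0,x_1,x_2,d\mid x_j^3=1,\ d \text{ central},\ x_0x_1x_2=d^3\rangle,\qquad \Dt/\langle d\rangle=\Delta.$$

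\begin{Lem}\label{Lem:Delta}
The element $d$ has infinite order. For each $m\in\F$ there is a homomorphism $\mu^m:\gamma_3\Dt\to\F$, trivial on $\gamma_4\Dt$, with
$$\mu^m([x_k,[x_i,x_j]])=(k-m)(j-i).$$
The three $\mu^m$ agree on $\gamma_3\Dt\cap\langle d\rangle$.
\end{Lem}
\begin{proof}
The transformations
$$(\zeta,s)\mapsto(\alpha\zeta+\beta,\ s+\mathrm{Im}(\bar\beta\alpha\zeta)+\tau),\qquad |\alpha|=1,\ \beta\in\mathbb{C},\ \tau\in\mathbb{R},$$
of $\mathbb{C}\times\mathbb{R}$ form a central extension by $\mathbb{R}$ of the group of motions of the plane. Each rotation of order three has a unique lift of order three. Send the $x_j$ to these lifts, and send $d$ to the central cube root of their product. This defines a homomorphism on $\Dt$. In $\Dt$, the commutator of lifts of two independent translations is a power of $d$, and its image in $\mathbb{R}$ is nonzero. So $d$ has infinite order.

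Next choose $\xi\in\mathbb{C}$ with $\xi^9=\omega$. Let $S$ be the matrix sending the standard basis vectors of $\mathbb{C}^3$ cyclically to their successors, and let $A=\mathrm{diag}(\omega,1,1)$. As $(AS)^3=\omega$, the assignment
$$x_0\mapsto A,\qquad x_1\mapsto S,\qquad x_2\mapsto\xi^3(AS)^{-1},\qquad d\mapsto\xi$$
is a representation of $\Dt$. We have $[A,S]=\mathrm{diag}(\omega,\bar\omega,1)$, so $[A,[A,S]]=1$ and $[S,[A,S]]=\bar\omega$. Thus the image has class three, with $\gamma_3=\langle\bar\omega\rangle$.

In the image, the triple commutator is trilinear and ignores central factors. Modulo scalars and commutators, $x_k$ maps to $A^{1-k}S^k$. Hence $[x_k,[x_i,x_j]]$ maps to $\bar\omega^{\,k(j-i)}$. Let $\mu^0$ be the exponent of $\bar\omega$. The other $\mu^m$ are obtained by composing with the automorphism $x_j\mapsto x_{j-m}$, which fixes $d$.
\end{proof}

Now fix an isotropic vector $z\in V$. Give each long point $w$ the integer weight
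$$\epsilon_w=\begin{cases}3&\text{if }(z,w)=0,\\-2&\text{if }(z,w)\neq0.\end{cases}$$
By Lemma \ref{Lem:finite}(4), for every short $a$,
\begin{equation}\label{Eq:weights}
\sum_{w\perp a}\epsilon_w=6\cdot3-9\cdot2=0.
\end{equation}
Let $\mathcal{D}=\prod_w\Dt$ be a product of $45$ copies of $\Dt$, and let $d_w$ be the element $d$ of the factor indexed by $w$. Put
$$Z_z=\Bigl\{\prod_w d_w^{\,n_w}:\sum_w\epsilon_wn_w=0\Bigr\},\qquad C_z=\mathcal{D}/Z_z.$$
Then $C_z$ is a central extension of $\prod_w\Delta$ by $\Z$.

\begin{Lem}\label{Lem:Phi}
There is a homomorphism $\Phi_z:\Gamma_1\to C_z$ with the following property. If $r$ reduces to $a$, then $\Phi_z(t_r)$ is represented by an element of $\mathcal{D}$ whose $w$-component is conjugate to $x_{\lambda_w(a)}$ for $w\perp a$, and is trivial otherwise.
\end{Lem}
\begin{proof}
The assignment $y_j\mapsto x_jd^{-1}$ respects the relation $y_0y_1y_2=1$. Composing it with each $(f_w)_*$ gives a homomorphism $\pi_1(Y)\to\mathcal{D}$. A meridian of $D_a$ maps to an element of the stated form, multiplied by $\prod_{w\perp a}d_w^{-1}$. This last product lies in $Z_z$ by (\ref{Eq:weights}). So the cube of every meridian is trivial in $C_z$, and the homomorphism $\pi_1(Y)\to C_z$ descends to $\Gamma_1$.
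\end{proof}

Let $\rho_w:\Gamma_1\to\Delta$ be the composite of $\Phi_z$ with the projection to the factor $\Delta$ indexed by $w$. It does not depend on $z$. Let $\psi_w$ and $\ell_w$ be the composites of $\rho_w$ with the homomorphisms $\Delta\to\F$ given by $x_j\mapsto1$ and $x_j\mapsto j$ respectively.

\begin{Lem}\label{Lem:H1}
The triflections span $H_1(\Gamma_1;\F)$. For any long point $w$, the pair $(\sigma_1,\ell_w)$ is injective on $H_1(\Gamma_1;\F)$, and $\psi_w(g)=(\sigma_1(g)w,w)$ for all $g\in\Gamma_1$.
\end{Lem}
\begin{proof}
Put $p_1,\dots,p_4$ in standard position, and write $p_5=(s_1:s_2:1)$ and $p_6=(s_3:s_4:1)$. Then $Y$ is the complement in $\mathbb{C}^4$ of $15$ irreducible hypersurfaces. One is the condition that the six points lie on a conic. The other fourteen are the zero sets of the $s_i$, the $s_i-1$, and
$$s_1-s_2,\quad s_3-s_4,\quad s_1-s_3,\quad s_2-s_4,\quad s_1s_4-s_2s_3,$$
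$$(s_1-1)(s_4-1)-(s_2-1)(s_3-1).$$
Hence $H_1(Y;\F)$ has dimension $15$, and $H_1(\Gamma_1;\F)$ has dimension at most $15$.

The map $X\mapsto X+(\mathrm{tr}\,X)1$ projects the self-adjoint endomorphisms onto those of trace zero, and it sends $P_a$ to $1+P_a$. So by (\ref{Eq:tri}) and Lemma \ref{Lem:finite}(2), the $\sigma_1(t_r)$ span this $14$-dimensional space.

Since $1=(a,a)$, any linear function of $\sigma_1(t_r)$ is a quadratic form in $a$. A quadratic form has the same sum over each orthonormal basis of $w^\perp$. On the other hand, the sum of $\ell_w(t_r)=\lambda_w(a)$ over frame $j$ is $4j=j$. Thus $\ell_w$ and the $14$ coordinates of $\sigma_1$ are linearly independent as functions on the set of triflections. Together with the bound on the dimension, this proves the first two claims.

Finally, $\psi_w(t_r)=1-(a,w)^2=(\sigma_1(t_r)w,w)$, and the triflections span.
\end{proof}

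\begin{Def}
For a group $H$, let $M(H)$ be the intersection of the kernels of all homomorphisms from $H$ to torsion-free nilpotent groups of class at most two.
\end{Def}

The subgroup $M(H)$ is characteristic, and $H/M(H)$ is torsion-free and nilpotent of class at most two. If $H\subset H'$ then $M(H)\subset M(H')$.

By Lemma \ref{Lem:H1}, each $\psi_w$ vanishes on $\Gamma_2$. So $\rho_w(\Gamma_2)$ consists of translations, and $\Phi_z(\Gamma_2)$ lies in a central extension of $\Z^{90}$ by $\Z$. Therefore
\begin{equation}\label{Eq:kill}
\rho_w(M(\Gamma_2))=1\quad\text{and}\quad\Phi_z(M(\Gamma_2))=1\qquad\text{for all $w$ and $z$.}
\end{equation}

We want to deduce that $M(\Gamma_2)\subset\Gamma_4$. The next two lemmas show that $\Phi_z$ determines the matrix coefficient $(\sigma_3(g)z,z)$ on triple commutators.

If $w$ is long and $(z,w)\neq0$, then the projection $z_w=z+(z,w)w$ of $z$ to $w^\perp$ is short. For short vectors $a,b,c$ define
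$$T_z(a,b,c)=\sum_{\substack{w\perp a,b,c\\(z,w)\neq0}}\bigl(\lambda_w(a)-\lambda_w(z_w)\bigr)\bigl(\lambda_w(c)-\lambda_w(b)\bigr)\in\F,$$
where the sum is over long points.

\begin{Lem}\label{Lem:mu}
There is a homomorphism $\mu_z:\gamma_3C_z/\gamma_4C_z\to\F$ such that, whenever short roots $r,r',r''$ reduce to $a,b,c$,
$$\mu_z\bigl(\Phi_z[t_r,[t_{r'},t_{r''}]]\bigr)=T_z(a,b,c).$$
\end{Lem}
\begin{proof}
On $\gamma_3\mathcal{D}=\prod_w\gamma_3\Dt$ define
$$\mu_z\bigl((g_w)_w\bigr)=\sum_{(z,w)\neq0}\mu^{\lambda_w(z_w)}(g_w).$$
This vanishes on $\gamma_4\mathcal{D}$. We check that it also vanishes on $\gamma_3\mathcal{D}\cap Z_z$.

Write $\gamma_3\Dt\cap\langle d\rangle=\langle d^N\rangle$. If $N=0$ there is nothing to prove. Otherwise let $\delta$ be the common value of the $\mu^m$ on $d^N$. An element of $\gamma_3\mathcal{D}\cap Z_z$ has the form $\prod d_w^{Nn_w}$ with $\sum\epsilon_wn_w=0$. Modulo $3$, $\epsilon_w$ is $1$ if $(z,w)\neq0$ and is $0$ otherwise. So the value of $\mu_z$ on this element is $\delta\sum\epsilon_wn_w=0$.

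Thus $\mu_z$ descends to $\gamma_3C_z/\gamma_4C_z$. Modulo $\gamma_4$, a triple commutator is unchanged when its entries are replaced by conjugates. The formula now follows from Lemmas \ref{Lem:Delta} and \ref{Lem:Phi}.
\end{proof}

\begin{Lem}\label{Lem:identity}
$T_z(a,b,c)=-\bigl([P_a,[P_b,P_c]]z,\,z\bigr)$.
\end{Lem}
\begin{proof}
Neither side changes when one of $a,b,c,z$ changes sign. If $b=\pm c$ or $b\perp c$, then $P_b$ and $P_c$ commute, and $\lambda_w(b)=\lambda_w(c)$ in every term. Both sides are then zero.

Otherwise we may assume that $(b,c)=1$ and $b\neq c$. Then $u=c-b$ is isotropic and orthogonal to $b$. Take a basis $u,e_1,e_2,e_3$ of $u^\perp$ as in Lemma \ref{Lem:finite}(3), with $e_1=b$. The operator $J=[P_b,P_c]$ is skew-adjoint, and $Jx=(x,u)e_1-(x,e_1)u$. So $([P_a,J]z,z)=2(a,z)(a,Jz)$, and we must show that
\begin{equation}\label{Eq:goal}
T_z(a,b,c)=(a,z)\bigl((a,e_1)(z,u)-(a,u)(z,e_1)\bigr).
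\end{equation}

The long points orthogonal to $b$ and $c$ are the six points
$$w^\pm_k=e_2\pm e_3+ku,\qquad k\in\F.$$
For each of them, the vectors $e_1+ju$, $j\in\F$, lie in three different frames. Every permutation of $\F$ has the form $j\mapsto\pm j+\text{const}$, so renumbering the frames of $w$ does not change the term of $T_z$ indexed by $w$. We may therefore assume that
$$\lambda_w(e_1+ju)=j.$$
Then $\lambda_w(c)-\lambda_w(b)=1$. A short vector $x\perp w$ with $(x,u)=1$ is orthogonal to $e_1+ju$ for $j=-(x,e_1)$, so
$$\lambda_w(x)=-(x,e_1)\qquad\text{if }(x,u)=1.$$

If $a=\pm e_2+ku$ or $a=\pm e_3+ku$, or if $z=\pm u$, then the sum is empty and the right side of (\ref{Eq:goal}) is zero. Up to sign, the remaining possibilities for $a$ are $a=e_1+ju$ and $(a,u)=1$. Up to the signs of $z$, $e_2$, and $e_3$, the remaining possibilities for $z$ are $(z,u)=1$ and $z=e_1+e_2+e_3+mu$.

\medskip\noindent{\em Suppose $(z,u)=1$.} In every term $(z_w,u)=1$ and $(z_w,e_1)=(z,e_1)$, so $\lambda_w(z_w)=-(z,e_1)$.

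If $a=e_1+ju$, then all six points are orthogonal to $a$, and four of them are not orthogonal to $z$. Each of the four contributes $j+(z,e_1)=(a,z)$. So $T_z=(a,z)$, as required.

If $(a,u)=1$, then $y=a-z$ lies in $u^\perp$. Put $\eta_i=(y,e_i)$. Exactly one $w_k^+$ and one $w_k^-$ are orthogonal to $a$, and their products with $z$ are $-(\eta_2+\eta_3)$ and $-(\eta_2-\eta_3)$. Each of the two contributes $-\eta_1$ if its product with $z$ is nonzero. Hence
$$T_z=-\eta_1\bigl((\eta_2+\eta_3)^2+(\eta_2-\eta_3)^2\bigr)=\eta_1(\eta_2^2+\eta_3^2).$$
Now $\eta_1^2+\eta_2^2+\eta_3^2=(y,y)=1+(a,z)$, and $\eta_1^3=\eta_1$. So $T_z=\eta_1(a,z)$, which is (\ref{Eq:goal}).

\medskip\noindent{\em Suppose $z=e_1+e_2+e_3+mu$.} The $w_k^-$ are orthogonal to $z$. For $w=w_k^+$ we have $(z,w)=2$ and $z_w=e_1+(m-k)u$, so $\lambda_w(z_w)=m-k$.

If $a=e_1+ju$, then $T_z=\sum_k(j-m+k)=0$, as required.

If $(a,u)=1$, the only term has $k=-(a,e_2)-(a,e_3)$. So $T_z=-(a,e_1)-m+k=-(a,z)$, which is again (\ref{Eq:goal}).
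\end{proof}

\begin{Prop}\label{Prop:key}
$M(\Gamma_2)\subset\Gamma_4$. That is, the map $\Gamma(3)\to\Gamma(3)/\Gamma(9)$ factors through a torsion-free nilpotent group of class at most two.
\end{Prop}
\begin{proof}
Put $M=M(\Gamma_2)$. It is normal in $\Gamma_1$ and stable under complex conjugation.

By Lemma \ref{Lem:H1} and the Burnside basis theorem, every finite $3$-group quotient of $\Gamma_1$ is generated by the images of $15$ triflections. These have order three, so the quotients of class at most three have bounded order. Hence there is a largest such quotient $\pi:\Gamma_1\to Q$, through which all the others factor. We have $Q/\gamma_2Q=H_1(\Gamma_1;\F)$. Both $\sigma_1$ and $\ell_w$ vanish on $M$, the latter by (\ref{Eq:kill}). So Lemma \ref{Lem:H1} gives
$$\pi(M)\subset\gamma_2Q.$$

\noindent{\em Step 1: if $g\in M$ and $\pi(g)\in\gamma_3Q$, then $g\in\Gamma_4$.}
The groups $\Gamma_1/\Gamma_4$ and $C_z/\gamma_4C_z$ are finite $3$-groups of class at most three. (The second is nilpotent, and its abelianization is a finite $3$-group.) So the homomorphisms from $\Gamma_1$ to these groups factor through $Q$. They carry $\gamma_3Q$ into $\Gamma_3/\Gamma_4$ and $\gamma_3C_z/\gamma_4C_z$ respectively.

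We obtain two homomorphisms $\gamma_3Q\to\F$, namely $(\sigma_3(\cdot)z,z)$ and $\mu_z\circ\Phi_z$. By (\ref{Eq:sigma}) and (\ref{Eq:tri}),
$$\sigma_3([t_r,[t_{r'},t_{r''}]])=-[P_a,[P_b,P_c]].$$
So Lemmas \ref{Lem:mu} and \ref{Lem:identity} show that the two homomorphisms agree on triple commutators of triflections. These generate $\gamma_3Q$, and so the two homomorphisms are equal. For our element $g$, (\ref{Eq:kill}) now gives $(\sigma_3(g)z,z)=0$ for every isotropic $z$. By Lemma \ref{Lem:finite}(2), $\sigma_3(g)=0$.

\medskip\noindent{\em Step 2: $M\subset\Gamma_3$.}
Let $g\in M$. For each short root $r$, the commutator $[t_r,g]$ lies in $M$ and maps into $\gamma_3Q$. By Step 1 and (\ref{Eq:sigma}), $\sigma_2(g)$ commutes with every $P_a$. It therefore commutes with every self-adjoint endomorphism, and so is scalar. It is also skew-adjoint, so it is zero.

\medskip\noindent{\em Step 3: $M\subset\Gamma_4$.}
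Complex conjugation induces an automorphism of $Q$. We have $\overline{t_r}=t_{\bar r}^{-1}$, and $r$ and $\bar r$ have the same reduction in $V$. By Lemma \ref{Lem:H1}, $t_r$ and $t_{\bar r}$ have the same class in $Q/\gamma_2Q$. So conjugation acts as $-1$ on $Q/\gamma_2Q$, and hence trivially on $\gamma_2Q/\gamma_3Q$.

If $g\in M$, then $\bar gg^{-1}$ therefore lies in $M$ and maps into $\gamma_3Q$. By Steps 1 and 2, $\sigma_3(\bar g)=\sigma_3(g)$. But $\sigma_3(\bar g)=-\sigma_3(g)$ by (\ref{Eq:sigma}). So $\sigma_3(g)=0$.
\end{proof}

We now move this conclusion around by the commensurator, following \cite{AS}.

\begin{Lem}\label{Lem:tower}
There are normal congruence subgroups $\Gamma_2=H_0\supset H_1\supset\cdots$ of $\Gamma$, with trivial intersection, such that $M(H_k)\subset H_{k+1}$ for every $k$.
\end{Lem}
\begin{proof}
The vectors $u=(1,1,0,0,0)$ and $v=(\omega,1+\omega,0,0,0)$ of $L$ are isotropic, and $\langle u,v\rangle=1$. So $L$ is the orthogonal sum of $\E u\oplus\E v$ and $\E^3$. Let $q$ be the isometry of $L\otimes\mathbb{Q}$ that fixes $\E^3$ and has
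$$qu=\theta u,\qquad qv=\bar\theta^{-1}v.$$
Both $\theta q$ and $\theta q^{-1}$ are integral, so $\Gamma_{j+2}\subset q\Gamma_jq^{-1}$ for all $j$.

Let $W_k$ be the set of products $g_1q\,g_2q\cdots g_iq$ with $0\leq i\leq k$ and $g_1,\dots,g_i\in\Gamma$. Put
$$H_k=\bigcap_{h\in W_k}h\Gamma_2h^{-1}.$$
This group is normal in $\Gamma$ and contains $\Gamma_{2k+2}$. For $h\in W_k$ and $g\in\Gamma$, Proposition \ref{Prop:key} gives
$$M(H_k)\subset hM(\Gamma_2)h^{-1}\subset h\Gamma_4h^{-1}=(hg)\Gamma_4(hg)^{-1}\subset(hgq)\Gamma_2(hgq)^{-1}.$$
Hence $M(H_k)\subset H_{k+1}$.

Suppose that $g$ lies in every $H_k$, and write $gv=\alpha u+\beta v+x$ with $x\in\E^3$. For every $i\geq0$ the vector
$$q^{-i}gq^iv=3^{-i}\alpha u+\beta v+\bar\theta^{-i}x$$
lies in $L$. So $\alpha=0$ and $x=0$. Then $\beta$ is a unit congruent to $1$ modulo $3$, and $gv=v$. Since $\bigcap H_k$ is normal in $\Gamma$, the element $g$ fixes the whole orbit $\Gamma v$.

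This orbit contains $u$, because interchanging $u$ and $v$ is an isometry. It also contains $t_rv=\omega(v+(\omega-1)r)$ for $r=u+e$, where $e$ is any standard basis vector of $\E^3$. So the orbit spans $L\otimes\mathbb{Q}$, and $g=1$.
\end{proof}

\begin{Thm}\label{Thm:Main}
The group $\Gamma(3)$ has a descending chain of normal subgroups $N_k$ with trivial intersection, such that each $\Gamma(3)/N_k$ is poly-$\Z$ and virtually nilpotent of class at most two. In particular $\Gamma(3)$ is locally indicable and left-orderable.
\end{Thm}
\begin{proof}
Take $N_k=M(H_k)$. These subgroups are normal and descending, and their intersection is trivial. Each $H_k$ has finite index in $\Gamma_1$, which is a quotient of $\pi_1(Y)$, so $H_k$ is finitely generated. Thus $H_k/N_k$ is a finitely generated torsion-free nilpotent group of class at most two. It has finite index in $\Gamma(3)/N_k$.

By Lemma \ref{Lem:tower}, $N_{k-1}/N_k$ is a subgroup of $H_k/N_k$. So all factors of the series $\Gamma(3)\supset N_0\supset\cdots\supset N_k$ are finitely generated torsion-free nilpotent groups, and $\Gamma(3)/N_k$ is poly-$\Z$.

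A nontrivial subgroup of $\Gamma(3)$ has nontrivial image in one of these poly-$\Z$ groups, and so maps onto $\Z$. Finally, poly-$\Z$ groups are left-orderable, and $\Gamma(3)$ embeds in the product of the $\Gamma(3)/N_k$, which can be ordered lexicographically.
\end{proof}

The quotients in Theorem \ref{Thm:Main} have polynomial growth, and this lets us make the actions differentiable. The method is that of Farb and Franks \cite{FF} for residually torsion-free nilpotent groups; see also \cite{Na}, and \cite{P} for virtually nilpotent groups. The family of interval maps used below is due to Yoccoz.

\begin{Cor}\label{Cor:C1}
$\Gamma(3)$ acts faithfully on $[0,1]$ by $C^1$ diffeomorphisms that fix both endpoints with derivative $1$. Hence it acts faithfully on the circle by $C^1$ diffeomorphisms.
\end{Cor}
\begin{proof}
Fix a finite symmetric generating set of $\Gamma(3)$. Let $G=\Gamma(3)/N_k$, with a left order and the induced word length $|\cdot|$. For $p\in G$ put $l(p)=C(K+|p|)^{-s}$. Here $s$ is large enough that $\sum_p l(p)$ converges, $K\geq1$ will be chosen later, and $C$ makes the sum equal to $1$. Let $I_p\subset[0,1]$ be the open interval of length $l(p)$ with left endpoint $\sum_{p'<p}l(p')$. These intervals are disjoint, and their union has full measure.

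Parametrize $I_p$ by
$$\varphi_p(t)=\mathrm{midpoint}(I_p)+\frac{l(p)}{\pi}\arctan(l(p)t),\qquad t\in\mathbb{R},$$
and let $g\in G$ act on $I_p$ by $\varphi_{gp}\circ\varphi_p^{-1}$. The derivative of this map at $\varphi_p(t)$ is
$$\frac{l(p)^{-2}+t^2}{l(gp)^{-2}+t^2}.$$
It tends to $1$ at both ends of $I_p$, and it lies between $1$ and $(l(gp)/l(p))^2$. This last quantity tends to $1$ as $|p|\to\infty$. So the derivative extends, by the value $1$, to a positive continuous function $D_g$ on $[0,1]$.

The order is left-invariant and the intervals have full measure. Therefore $x\mapsto\int_0^xD_g$ is a $C^1$ diffeomorphism of $[0,1]$ that extends the given maps. We obtain a faithful $C^1$ action of $G$ with derivative $1$ at the endpoints. Choose $K$ so large that $|D_g-1|\leq1/(k+1)$ for each generator $g$.

Now rescale the action of $\Gamma(3)/N_k$ affinely to the interval $[2^{-k-1},2^{-k}]$, for every $k\geq0$. The bound on the derivatives shows that the resulting action of $\Gamma(3)$ is $C^1$ at $0$, with derivative $1$. It is faithful because $\bigcap N_k=1$.
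\end{proof}

\begin{Cor}\label{Cor:all}
Let $n\in\{2,3,4\}$, and let $L'$ be any Hermitian $\E$-lattice of signature $(n,1)$. Every lattice in $PU(n,1)$ commensurable with $PU(L')$ has a finite index subgroup that embeds in $\Gamma(3)$. This subgroup is locally indicable and left-orderable, and it acts faithfully on the interval and on the circle by $C^1$ diffeomorphisms.
\end{Cor}
\begin{proof}
By Landherr's theorem \cite{L}, a Hermitian space over $\mathbb{Q}(\sqrt{-3})$ is determined by its signature and its determinant modulo norms. Write $\det L'=-D$, with $D>0$. If $n=4$, multiply the form by $D$. If $n<4$, add a positive definite space of dimension $4-n$ and determinant $D$. In both cases the resulting space is isometric to $L\otimes\mathbb{Q}$.

This embeds $U(L')$ in $U(L\otimes\mathbb{Q})$ as a group preserving a lattice commensurable with $L$. So a finite index subgroup of $U(L')$ lies in $\Gamma(3)$. That subgroup is torsion-free, and hence maps injectively to $PU(L')$.
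\end{proof}

\begin{remark}
Corollary \ref{Cor:all} covers the Eisenstein-Picard modular group $PU(2,1;\E)$ and the monodromy group of cubic surfaces of \cite{ACT}. It also covers the Deligne-Mostow lattices \cite{DM} of dimension $2$, $3$, or $4$ whose weights have common denominator $3$ or $6$. For $n=3$ it covers infinitely many commensurability classes, distinguished by the determinant of $L'$ modulo norms.
\end{remark}

\section{Further Remarks}\label{Remarks}

Three features of the result cannot be improved. First, $\Gamma_1$ contains the triflections, so $\Gamma_2=\Gamma(3)$ is the first term of the congruence filtration that can be orderable. Second, the nilpotency class in Theorem \ref{Thm:Main} cannot be lowered to one, since $\Gamma(3)$ would then be RFRS. Third, the regularity cannot be raised to $C^2$. By the theorem of Plante and Thurston \cite{PT}, a finitely generated nilpotent group of $C^2$ diffeomorphisms of the circle or the closed interval is virtually abelian. Every non-uniform lattice in $PU(n,1)$, $n\geq2$, contains a Heisenberg group, and so has no faithful $C^2$ action on either space.

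The proof does not show that all non-uniform complex hyperbolic lattices are virtually left-orderable. It relies on the cross-ratios, and on the bound for $H_1(\Gamma_1;\F)$ in Lemma \ref{Lem:H1}. Both come from cubic surfaces. Lemma \ref{Lem:tower} uses nothing special to dimension four beyond Proposition \ref{Prop:key}, so the analogue of that proposition for $U(n,1;\E)$ would give the theorem in dimension $n$. We leave open the cases $n\geq5$, the other imaginary quadratic fields, and the non-arithmetic lattices. We also do not know whether $\Gamma(3)$ has a bi-orderable subgroup of finite index.

\end{document}
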